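\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{liftthm}{Lifting Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mi}{\mathrm{i}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Littlewood polynomials of every order]{Littlewood Polynomials and Equipowerful Partitions of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Littlewood polynomial (LP) of length $n$ has degree $n-1$ and all coefficients $\pm1$; it has order $m$ if $(x-1)^m$ divides it. Buhler, Golan, Pratt, and Wagon determined the set $L_m$ of lengths of LPs of order $m$ for $m=7$ and $8$. We treat all large $m$. We find an asymptotic formula, valid for every $n$, for the largest order of an LP of length $n$. It implies that $\min L_m=\exp\bigl((1+o(1))\sqrt{\tfrac12 m\log m}\,\bigr)$; the previous upper bounds were exponential in $m$. We also find the point beyond which $L_m$ is an arithmetic progression: it is asymptotic to $2^m$ if $m+1$ is a power of $2$, to $3^{(m+1)/2}$ for the other odd $m$, and to $2\cdot3^{m/2}$ for even $m$. The LPs in these results can be taken symmetric or antisymmetric. Nevertheless, we show that the Symmetry Conjecture of Buhler, Golan, Pratt, and Wagon is false. No machine computation is used.
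\end{abstract}
\maketitle

\section{Introduction}

The sets $\{0,2,6,7,8,10\}$ and $\{1,3,4,5,9,11\}$ split the first twelve nonnegative integers so evenly that each has $6$ elements, sum $33$, and sum of squares $253$. Such a bipartition is called $3$-equipowerful. If we give $x^i$ the sign $+$ for $i$ in the first set and $-$ for $i$ in the second, the three identities say that the resulting Littlewood polynomial (LP) is divisible by $(x-1)^3$. Its coefficients form a word in a spectral-null code of order $3$.

The question is which lengths admit a given order. Following Buhler, Golan, Pratt, and Wagon \cite{BGPW}, put
\[
L_m=\{n:\text{some LP of length $n$ is divisible by }(x-1)^m\}.
\]
The Thue--Morse polynomial $\prod_{j<m}(1-x^{2^j})$ shows that $2^m\in L_m$, and Byrnes asked whether this is the least element. Boyd \cite{boyd1} showed that it is not once $m\ge6$, and that $\min L_m\ge e^{(1+o(1))\sqrt m}$. Exact results for small $m$ were obtained by Boyd \cite{boyd1,boyd2}, by Berend and Golan \cite{BG}, and in \cite{BGPW}. Freiman and Litsyn \cite{FL} counted the LPs of a fixed order as the length tends to infinity.

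We show that the obstructions Boyd found by evaluating at roots of unity are, asymptotically, the only ones. The main tool is a Lifting Theorem, which produces an LP from a polynomial with odd coefficients that agrees with a small real polynomial at a short list of roots of unity. Its proof combines (1) a rounding procedure in cyclotomic fields, carried out one root at a time, and (2) a Fourier argument for random signs.

Notation is fixed in \S2 and the results are stated in \S3. After some preparation in \S4, we prove the negative results in \S5, the Lifting Theorem in \S6, and the positive results in \S7. We close with the questions that remain.

\section{Notation and Definitions}

Let $[n]=\{0,1,\dots,n-1\}$ and $J_n=1+x+\dots+x^{n-1}$. A polynomial has \emph{order} $m$ if $(x-1)^m$ divides it; we always take $m\ge1$. As in \cite{BGPW}, $\calP(n,m)$ is the set of LPs of length $n$ and order $m$, and $m^*(n)$ is the largest $m$ with $n\in L_m$ (or $0$ if there is none). We write $t_m$ for the least power of $2$ that exceeds $m$, and $\nu(n)$ for the exponent of $2$ in $n$.

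Let $V_n$ be the space of real polynomials $y=\sum_{i\in[n]}y_ix^i$, identified with $\R^n$. Norms and inner products refer to coefficient vectors. Let $\calO_n\subset V_n$ consist of the polynomials whose $n$ coefficients are all odd integers. The \emph{reversal} of $y\in V_n$ is $y^*=x^{n-1}y(1/x)$, and for $s=\pm1$ we call $y$ \emph{$s$-symmetric} if $y^*=sy$. The two cases are called symmetric and antisymmetric.

For a prime $p$ and $F\in V_n$, the \emph{discrepancies} of $F$ are $d_{p,j}(F)=\sum_{i\equiv j\ (p)}F_i$, for $j\in[p]$. If $F(1)=0$, then
\begin{equation}\label{disc}
p\,d_{p,j}(F)=\sum_{\zeta}F(\zeta)\zeta^{-j},
\end{equation}
where $\zeta$ runs over the primitive $p$th roots of unity.

A \emph{cyclotomic product} is a nonconstant polynomial $E=\prod_{b\ge1}\Phi_b^{e_b}$, where $\Phi_b$ is the $b$th cyclotomic polynomial. It satisfies $x^{\deg E}E(1/x)=(-1)^{e_1}E(x)$, so reversal preserves congruences modulo $E$ between elements of $V_n$.

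The functions of Euler and von Mangoldt are $\phi$ and $\Lambda$. Since $k\phi(p^k)\ge p^k-1$,
\begin{equation}\label{Lambda}
\frac{\Lambda(b)}{\phi(b)}\le\frac{\log b}{b-1}\le\log2\qquad(b\ge2),
\end{equation}
and the middle expression is strictly decreasing in $b$. Throughout, $\lambda=\log n$. Implied constants are absolute unless a subscript says otherwise.

Finally, here is the quantity that turns out to govern $m^*(n)$:
\[
M(n)=\min\Bigl\{\,2^{\nu(n)}-1,\ \ \min_q\frac{\phi(q)}{\Lambda(q)}\log n\Bigr\},
\]
where $q$ runs over the odd prime powers that do not divide $n$.

\section{New Results}

The sets $L_m$ are known exactly for $m\le8$; the last two cases, and $\min L_9=192$, are the main theorem of \cite{BGPW}. For large $m$, the best constructions we know of multiply small examples together \cite[Prop.~2.4]{BG}. This gives $\min L_m=O(192^{m/9})$, and LPs whose order is only a constant times $\log n$. Our first theorem determines the largest order asymptotically at every length. (For odd $n$, both $m^*(n)$ and $M(n)$ are $0$.)

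\begin{thm}\label{main}
There is an absolute constant $C_0$ such that, for all sufficiently large even $n$,
\[
\Bigl(1-C_0\frac{(\log\log n)^2}{\log n}\Bigr)M(n)\le m^*(n)\le M(n).
\]
For every $m$ not exceeding the left side, $\calP(n,m)$ contains a $(-1)^m$-symmetric LP.
\end{thm}

The upper bound comes from Boyd's arguments; the lower bound is new. Optimizing over $n$ gives the growth rate in Byrnes's problem.

\begin{thm}\label{byrnes}
As $m\to\infty$ and $N\to\infty$,
\[
\log\min L_m\sim\sqrt{\tfrac12m\log m}
\qquad\text{and}\qquad
\max_{n\le N}m^*(n)\sim\frac{(\log N)^2}{\log\log N}.
\]
\end{thm}

Every element of $L_m$ is a multiple of $t_m$, and by \cite{FL} all large multiples occur, though that result gives no threshold. For $m=7$ and $8$, the progression begins at $192$ \cite[Thm.~3.1]{BGPW}. To describe where it begins in general, put
\[
\theta_m=\begin{cases}3^{(m+1)/2},&m\text{ odd},\\ 2\cdot3^{m/2},&m\text{ even},\end{cases}
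\qquad
c_m=\begin{cases}2^m,&m+1\text{ a power of }2,\\ \theta_m,&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{conductor}
Fix $K\ge1$ and let $m$ be sufficiently large. If $t_m\mid n$ and $n\ge(1+m^{-K})c_m$, then $\calP(n,m)$ contains a $(-1)^m$-symmetric LP. Some multiple of $t_m$ greater than $c_m-5m$ is not in $L_m$.
\end{thm}

Table 1 compares $c_m$ with the exact values in \cite{BGPW}.

\begin{table}[ht]
$
\begin{array}{|l|c|c|c|c|c|}\hline
m&4&5&6&7&8\\ \hline
\text{largest multiple of $t_m$ not in $L_m$}&8&24&56&184&176\\ \hline
c_m&18&27&54&128&162\\ \hline
\end{array}
$
\vspace*{0.1in}
\caption{The last gap in $L_m$.}
\end{table}

Stong proved that $m^*(2^{51})\ge52$ \cite[Thm.~7.1]{BGPW}. At large powers of $2$ we can give the exact value.

\begin{cor}\label{powers}
For all sufficiently large $k$, $m^*(2^k)$ is the largest $m$ with $\theta_m<2^k$. In particular, $m^*(2^k)=2k/\log_23+O(1)$.
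\end{cor}

The Symmetry Conjecture of \cite{BGPW} asserts that a nonempty $\calP(n,m)$ always contains a $(-1)^m$-symmetric LP. It is proved there for $m\le8$, and Theorems \ref{main} and \ref{conductor} confirm it in a wide range. But it fails in general.

\begin{thm}\label{counter}
Let $k$ be sufficiently large and $m=28k+4$. Suppose that
\[
28!\,t_m\mid n,\qquad n\equiv18\pmod{29},\qquad 1.1\cdot29^{k+1}\le n\le1.9\cdot29^{k+1}.
\]
Then $\calP(n,m)$ is nonempty, but none of its elements is symmetric or antisymmetric.
\end{thm}

Such $n$ exist for every large $k$, because the first two conditions define a residue class with modulus $O(k)$. The theorem excludes symmetry at every order from $m$ to $m^*(n)$. So it also refutes the version of the conjecture stated for exact orders in \cite[\S6]{BGPW}, and the weaker version that considers only the maximal order.

\section{Basic Theorems}

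An LP of length $n$ is congruent to $J_n$ modulo $2$. The first lemma says when this causes no obstruction.

\begin{lemma}\label{parity}
Let $E=\prod\Phi_b^{e_b}$ be a cyclotomic product. Suppose that $e_b=0$ unless the odd part of $b$ divides $n$, and that for each odd $c\mid n$,
\[
\sum_{i\ge0}\phi(2^i)\,e_{2^ic}\le2^{\nu(n)},
\]
with strict inequality for $c=1$. Then there is a palindromic $h\in\Z[x]$ with $Eh\in\calO_n$. The polynomial $Eh$ is $(-1)^{e_1}$-symmetric.
\end{lemma}

\begin{proof}
Modulo $2$ we have $\Phi_{2^ic}\equiv\Phi_c^{\phi(2^i)}$ for odd $c$, and
\begin{equation}\label{mod2}
(x-1)J_n\equiv\prod_{c\mid n,\ c\text{ odd}}\Phi_c^{\,2^{\nu(n)}}\pmod2.
\end{equation}
So $J_n\equiv Eh$ for some $h$ of degree $n-1-\deg E$ with coefficients in $\{0,1\}$. Both $J_n$ and $E$ are palindromic modulo $2$, and hence $h$ is palindromic.
\end{proof}

Next we need a cyclotomic product of high order with small coefficients. This is the problem of Erd\H{o}s and Szekeres \cite{ES}. The following proof is due to Atkinson \cite{atkinson} and Odlyzko \cite{odlyzko}; we include it because we need to control the degree.

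\begin{lemma}\label{ES}
For all large $m$ there is a cyclotomic product $G$ divisible by $(x-1)^m$, whose roots have multiplicative order at most $m$, with $\deg G\le3m^2$ and $\log\|G\|_1=O(m^{1/3}(\log m)^{3/2})$.
\end{lemma}

\begin{proof}
Let $k=\lceil m^{2/3}\rceil$ and $\alpha_a=4m(k-a)/(k(k-1))$ for $1\le a<k$. These numbers have sum $2m$. Round them independently to adjacent integers $g_a$ with $\E g_a=\alpha_a$, and let $\Delta(t)=\sum(g_a-\alpha_a)\cos at$. Apply Hoeffding's inequality at the $k^2$ points $2\pi j/k^2$, and use $|\Delta'|\le k^2$ in between. For some outcome, $|\Delta(t)|=O(\sqrt{k\log k})$ for all $t$. In particular $m\le\sum g_a\le3m$.

The Fej\'er kernel is nonnegative, so $\sum(k-a)\cos at\ge-k/2$. Hence $\sum g_a\cos at\ge-Y$ for all $t$, where $Y=O(m^{1/3}\sqrt{\log m})$. Put $G=\prod(x^a-1)^{g_a}$ and $r=1-1/m$. On the unit circle,
\begin{equation}\label{rz}
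|1-rz|^2=(1-r)^2+r|1-z|^2\ge r|1-z|^2.
\end{equation}
Therefore
\[
\log|G(e^{\Mi t})|\le\frac{3m}2\log\frac1r-\sum_{j\ge1}\frac{r^j}j\sum_ag_a\cos(ajt)\le O(1)+Y\log m.
\]
Each coefficient of $G$ is bounded by the maximum of $|G|$ on the circle, and $\deg G\le3mk$.
\end{proof}

The next lemma lets us spread a prescribed value thinly over many coefficients.

\begin{lemma}\label{bump}
Let $\Omega$ be a finite multiset of roots of unity different from $1$, whose orders have sum at most $\sigma$, and let $k\ge1$. There is a polynomial $B$ of degree less than $k+\sigma$, with coefficients in $[0,1/k]$, such that $B(1)=1$ and $B$ vanishes on $\Omega$ with multiplicity.
\end{lemma}

\begin{proof}
Multiply $J_k/k$ by one factor $J_c/c$ for each element of $\Omega$, where $c$ is its order.
\end{proof}

The last lemma bounds the norm of the first nonzero Taylor coefficient of a cyclotomic product at a root of unity. We use two classical facts. The discriminant of $\Phi_b$ has absolute value at most $b^{\phi(b)}$. For $c<b$, the resultant of $\Phi_c$ and $\Phi_b$ has absolute value $p^{\phi(c)}$ if $b/c$ is a power of a prime $p$, and $1$ otherwise \cite{apostol}.

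\begin{lemma}\label{norm}
Let $R\ge2$, $b\le R$, and $E=\prod_{c\le R}\Phi_c^{e_c}$. Suppose that $e_1\le m+X$ and that $\phi(c)e_c\le X$ for all $c>1$. Let $j=e_b$, let $\zeta$ be a primitive $b$th root of unity, and let $N$ be the absolute value of the norm of $E^{(j)}(\zeta)/j!\in\Z[\zeta]$. Then
\[
\log N\le m\Lambda(b)+O(X\log R).
\]
\end{lemma}

\begin{proof}
The element in question is $\Phi_b'(\zeta)^j\prod_{c\ne b}\Phi_c(\zeta)^{e_c}$. With $q$ running over prime powers,
\[
\log N\le j\phi(b)\log b+\sum_{q\le R}\Lambda(q)\phi(b)e_{bq}+\sum_{q\mid b}\Lambda(q)\phi(b/q)e_{b/q}.
\]
The first term is at most $X\log b$. Since $\phi(bq)\ge\phi(b)\phi(q)$, the second is at most $X\sum_{q\le R}\Lambda(q)/\phi(q)=O(X\log R)$. The third is at most $m\Lambda(b)+X\log b$, because $e_1$ occurs only when $q=b$.
\end{proof}

\section{Nonexistence of Equipowerful Bipartitions}

The arguments in this section follow Boyd \cite{boyd1,boyd2} and Berend and Golan \cite{BG}. The first theorem is essentially theirs.

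\begin{thm}\label{necessary}
Suppose that $f\in\calP(n,m)$.
\begin{enumerate}
\item We have $m\le M(n)$.
\item If $m+1=2^{\nu(n)}$, then $n\ge2^m$.
\item If $3\nmid n$, then $n\ge\theta_m-2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{mod2}, $x-1$ divides $f$ exactly $2^{\nu(n)}-1$ times modulo $2$, so $m\le2^{\nu(n)}-1$. Let $q\nmid n$ be a power of an odd prime $p$, and let $\zeta$ be a primitive $q$th root of unity. The roots of $\Phi_q$ in characteristic $2$ have order $q$, so $\Phi_q$ does not divide $J_n$ modulo $2$. Hence $f(\zeta)\ne0$. Its norm is a multiple of $p^m$ and has absolute value at most $n^{\phi(q)}$, which gives $m\log p\le\phi(q)\log n$.

(2) If $f(-1)=0$, then $(x-1)^{m+1}$ would divide $f$ modulo $2$. So $f(-1)$ is a nonzero multiple of $2^m$.

(3) Let $\omega=e^{2\pi\Mi/3}$. As in (1), $f(\omega)=(\sqrt{-3})^m\beta$ for some nonzero $\beta\in\Z[\omega]$. By \eqref{disc}, $3d_{3,j}(f)=2\re(f(\omega)\omega^{-j})$. Direct calculation gives
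\begin{equation}\label{theta}
\max_j\bigl|2\re\bigl((\sqrt{-3})^m\beta\omega^{-j}\bigr)\bigr|=\theta_m\qquad\text{if }\beta^6=1.
\end{equation}
For the other $\beta$ we have $|\beta|\ge\sqrt3$, and the maximum is at least $\sqrt3\,|f(\omega)|\ge3\cdot3^{m/2}\ge\theta_m$. On the other hand, $3|d_{3,j}(f)|\le n+2$.
\end{proof}

By the prime number theorem, the least odd prime not dividing $n$ is at most $(1+o(1))\lambda$. Consequently
\begin{equation}\label{Mmax}
M(n)\le(1+o(1))\lambda^2/\log\lambda.
\end{equation}

We turn to the negative half of Theorem \ref{counter}. Let $\zeta$ be a primitive $29$th root of unity. The ideal $(29)$ of $\Z[\zeta]$ is $(1-\zeta)^{28}$, and $\Z[\zeta]/(1-\zeta)^4=\mathbb{F}_{29}[x]/(x-1)^4$. So for $g\in\Z[x]$,
\begin{equation}\label{moments}
(1-\zeta)^4\mid g(\zeta)\quad\Longleftrightarrow\quad\sum_jg_jj^i\equiv0\pmod{29}\ \text{ for }i=0,1,2,3.
\end{equation}

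\begin{thm}\label{nosym}
Let $m=28k+4$, and let $n$ be even, with $n\equiv18\pmod{29}$ and $n<2\cdot29^{k+1}-29$. Then no element of $\calP(n,m)$ is symmetric or antisymmetric.
\end{thm}

\begin{proof}
Let $f\in\calP(n,m)$. Then $f(\zeta)=29^k(1-\zeta)^4h(\zeta)$ for some $h\in\Z[x]$. Both sides also agree with $1$ in place of $\zeta$, so $f\equiv29^k(1-x)^4h\pmod{x^{29}-1}$. Thus $d_{29,j}(f)=29^kg_j$, where $g=\sum_{j\in[29]}g_jx^j$ has integer coefficients, $g(1)=0$, and $g$ satisfies \eqref{moments}.

The bound on $n$ gives $|g_j|<2$. Write $n=29n'+18$; then $n'$ is even. The class of $j$ meets $[n]$ in $n'+1$ points if $j<18$ and in $n'$ points otherwise. By parity, $g$ is an LP of length $18$.

Suppose that $f^*=sf$. Since $n-1\equiv17\pmod{29}$, we have $g_{17-j}=sg_j$. If $s=1$, then $0=g(1)=2(g_0+\dots+g_8)$, which is impossible with nine odd terms.

If $s=-1$, put $\epsilon_l=g_{(17+l)/2}$ for $l=1,3,\dots,17$. Applying \eqref{moments} to $2j-17$ and its cube gives
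\[
\sum\epsilon_l\,l\equiv\sum\epsilon_l\,l^3\equiv0\pmod{29}.
\]
The first sum is odd and at most $81$ in absolute value, so after a change of sign it equals $29$. The set $Y=\{l:\epsilon_l=-1\}$ then has sum $26$. The cubes of $1,3,\dots,17$ modulo $29$ are $1,27,9,24,4,26,22,11,12$, with total $20$, so we need $\sum_{l\in Y}l^3\equiv10$. Table 2 lists all eight sets with sum $26$, and none qualifies.
\end{proof}

\begin{table}[ht]
$
\begin{array}{|l|c||l|c|}\hline
Y&\sum l^3\bmod29&Y&\sum l^3\bmod29\\ \hline
\{9,17\}&16&\{1,3,9,13\}&25\\ \hline
\{11,15\}&8&\{1,5,7,13\}&27\\ \hline
\{1,3,5,17\}&20&\{1,5,9,11\}&11\\ \hline
\{1,3,7,15\}&5&\{3,5,7,11\}&28\\ \hline
\end{array}
$
\vspace*{0.1in}
\caption{The subsets of $\{1,3,\dots,17\}$ with sum $26$.}
\end{table}

\section{The Lifting Theorem}

The norm argument of Theorem \ref{necessary}(1), applied to derivatives, suggests that an element of $\calP(n,m)$ must vanish about $m\Lambda(q)/(\phi(q)\lambda)$ times at the primitive $q$th roots of unity. We collect these zeros, with a small margin, in one polynomial. Given a constant $C\ge1$, put
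\begin{equation}\label{defD}
\mu=\frac m\lambda,\quad
\varepsilon=\frac{C(\log\lambda)^2}\lambda,\quad
\delta_b=\Bigl\lfloor\frac{\mu(\Lambda(b)+\varepsilon)}{\phi(b)}\Bigr\rfloor,\quad
D=(x-1)^m\prod_{b\ge2}\Phi_b^{\delta_b}.
\end{equation}

\begin{liftthm}
For every $K\ge1$ there is a constant $C=C(K)$ such that the following holds for all sufficiently large even $n$ and all $m\le\lambda^2$. Suppose that $F\in\calO_n$ has order $m$, and that $F\equiv y\pmod D$ for some $y\in V_n$ with $\|y\|_\infty\le1-\lambda^{-K}$. Then $\calP(n,m)$ is nonempty. If $F$ is $s$-symmetric, then $\calP(n,m)$ contains an $s$-symmetric LP.
\end{liftthm}

Throughout this section $n$ is even and large in terms of $K$ and $C$, so that $\varepsilon\le1$, and $m\le\lambda^2$. If $\delta_b>0$, then $\sqrt{b/2}\le\phi(b)\le\lambda(\log b+1)$. It follows that
\begin{equation}\label{sizeD}
\delta_b=0\ \text{ for }b>\lambda^3,\qquad\phi(b)\delta_b\le4\mu\log\lambda,\qquad\deg D\le\lambda^5.
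\end{equation}
Let $G$ be the polynomial given by Lemma \ref{ES} for the order $\lfloor\lambda^2\rfloor$, and put $d=\deg G$ and $Z=n^{1/40}$. Then $(x-1)^m\mid G$, $d\le3\lambda^4$, and $\log\|G\|_1=o(\lambda)$. In particular, $d\le Z$ and $\|G\|_1\le Z$.

The first step passes from congruences modulo $D$ to congruences modulo $G$. It resembles Babai's nearest-plane rounding \cite{babai}, with one cyclotomic factor handled at each stage.

\begin{prop}\label{approx}
If $C$ is large enough in terms of $K$, then for every real multiple $z$ of $D$ there are $P,y\in V_n$ such that
\[
z\equiv P+y\pmod G,\qquad P\in D\,\Z[x],\qquad\|y\|_\infty\le\lambda^{-K-1}.
\]
\end{prop}

\begin{proof}
The polynomial $\lcm(D,G)$ has degree at most $2\lambda^5$, and its roots have order at most $\lambda^3$. We build it from $D$ one factor at a time. If the current product is $E=\prod\Phi_c^{e_c}$, we choose, among those $b$ for which $E\Phi_b$ divides $\lcm(D,G)$, one that minimizes
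\[
\tau=\phi(b)(e_b+1),
\]
and replace $E$ by $E\Phi_b$. It suffices to show at each stage that every real multiple $z$ of $E$ satisfies
\begin{equation}\label{step}
z\equiv EQ+y\pmod{E\Phi_b}
\end{equation}
for some $Q\in\Z[x]$ of degree less than $\phi(b)$ and some $y\in V_n$ with $\|y\|_\infty\le\lambda^{-K-7}$. Indeed, we then continue with $z-EQ-y$, and there are at most $2\lambda^5$ stages.

\smallskip\noindent\emph{Choice of $Q$.}
Write $z=Eh$ and $j=e_b$. For each primitive $b$th root of unity $\zeta$, let $\alpha_\zeta=E^{(j)}(\zeta)/j!$. These are conjugate nonzero algebraic integers; let $N$ be the absolute value of their product. Apply Minkowski's theorem to the ideal $\alpha_\zeta\Z[\zeta]$. Because of the discriminant bound, it gives $\gamma\in\Z[x]$, not divisible by $\Phi_b$, with $|\alpha_\zeta\gamma(\zeta)|\le\sqrt b\,N^{1/\phi(b)}$ for every $\zeta$.

The polynomials $x^i\gamma$, for $i\in[\phi(b)]$, form a real basis of $\R[x]/(\Phi_b)$. Round the coordinates of $h$ in this basis to integers, and reduce the result modulo $\Phi_b$ to get $Q$. Then the numbers $\beta_\zeta=\alpha_\zeta\,(h(\zeta)-Q(\zeta))$ satisfy $|\beta_\zeta|\le b^2N^{1/\phi(b)}$. Note that $z-EQ\equiv\beta_\zeta(x-\zeta)^j$ modulo $(x-\zeta)^{j+1}$.

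\smallskip\noindent\emph{Choice of $y$.}
Let $k=\lfloor n/\lambda^6\rfloor$. For each $\zeta$, take $B_\zeta$ from Lemma \ref{bump}, with $\Omega$ the multiset of ratios $\omega/\zeta$, where $\omega$ runs over the roots of $E\Phi_b$ other than $\zeta$. We may take $\sigma=2\lambda^{11}$. Put
\[
y_\zeta(x)=(\zeta/k)^j\bigl((x/\zeta)^k-1\bigr)^jB_\zeta(x/\zeta).
\]
This polynomial has degree less than $(j+1)k+\sigma<n$, and $\|y_\zeta\|_\infty\le2^j/k^{j+1}$. It is congruent to $(x-\zeta)^j$ modulo $(x-\zeta)^{j+1}$, and it vanishes to full multiplicity at the other roots of $E\Phi_b$. So $\sum_\zeta\beta_\zeta y_\zeta$ satisfies \eqref{step}, and so does its coefficientwise real part, which we call $y$. We have
\begin{equation}\label{ybound}
\|y\|_\infty\le b^3N^{1/\phi(b)}\,2^j/k^{j+1}.
\end{equation}

\smallskip\noindent\emph{The size of $y$.}
The values of $\tau$ never decrease from one stage to the next. So each $e_c$ either has its initial value or satisfies $\phi(c)e_c\le\tau$. By \eqref{sizeD}, Lemma \ref{norm} applies with $X=\max(\tau,4\mu\log\lambda)$ and $R=\lambda^3$. Since $\log k=\lambda-O(\log\lambda)$, \eqref{ybound} gives
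\begin{equation}\label{logy}
\phi(b)\log\|y\|_\infty\le m\Lambda(b)-\tau\lambda+O(X\log\lambda),
\end{equation}
with an implied constant that does not depend on $C$.

Now $\tau>\mu(\Lambda(b)+\varepsilon)$. For $b>1$ this follows from $e_b\ge\delta_b$, and for $b=1$ from $\tau>m$. We deduce both
\[
\tau\lambda-m\Lambda(b)>m\varepsilon=C\mu(\log\lambda)^2
\]
and
\[
\tau\lambda-m\Lambda(b)\ge\frac{\tau\lambda\varepsilon}{\Lambda(b)+\varepsilon}\ge\frac C4\,\tau\log\lambda.
\]
Together these give $\tau\lambda-m\Lambda(b)\ge\frac C4X\log\lambda$. For large $C$, the right side of \eqref{logy} is therefore at most $-(K+7)X\log\lambda$. As $X\ge\phi(b)$, we get $\|y\|_\infty\le\lambda^{-K-7}$.
\end{proof}

The second step turns real coefficients into signs. We use Fourier inversion, as Freiman and Litsyn \cite{FL} did for fixed $m$. The way that short integer relations control the integral follows Kuperberg, Lovett, and Peled \cite{KLP}; see also \cite{PSZ}.

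Let $W\subset\R^n$ be the orthogonal complement of the multiples of $G$ in $V_n$. It consists of the solutions of
\begin{equation}\label{rec}
\sum_{l=0}^dG_l\,w_{i+l}=0\qquad(0\le i<n-d),
\end{equation}
and it is closed under reversal. Since $G_0$ and $G_d$ are $\pm1$, any $d$ consecutive entries of $w\in W$ may be chosen freely and determine the rest, and $w$ is integral if those entries are.

\begin{lemma}\label{rigid}
Let $w\in W$, and write $w=a+v$ with $a\in\Z^n$ and $\|v\|_\infty\le1/2$. If $\|v\|_2\le Z^2$, then $v\in W$ and $\|v\|_\infty\le Z^{-5}$.
\end{lemma}

\begin{proof}
We first construct a multiple of $G$ that is close to $1$, by a device like that of Hal\'asz \cite{halasz}. Let $\eta=Z^{-15}/8$, $r=1-\eta$, and $k=\lceil\eta^{-2}\rceil$, and put
\[
\psi(x)=\frac{(1-x)(1-r^kx^k)}{1-rx},\qquad H(x)=\prod_{G(\zeta)=0}\psi(x/\zeta),
\]
the roots being taken with multiplicity. Then $H$ is a real multiple of $G$, with $H(0)=1$ and degree $T=dk\le65Z^{31}$. By \eqref{rz} and $r^k\le\eta$, we have $|\psi|\le(1+\eta)^2$ on the unit circle. Parseval's identity gives $\|H\|_2^2\le e^{4d\eta}\le1+Z^{-14}$, so $\sum_{l\ge1}H_l^2\le Z^{-14}$.

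Every $u\in W$ is orthogonal to the shifts of $H$ in $V_n$, and so is $u^*$. Hence, for either sign, and whenever the indices lie in $[n]$,
\begin{equation}\label{growth}
|u_i|\le Z^{-7}\Bigl(\sum_{l=1}^Tu_{i\pm l}^2\Bigr)^{1/2}.
\end{equation}

At most $Z^6$ indices have $|v_i|\ge1/Z$. Since $n=Z^{40}$, some interval $I_0$ of length $T$ contains none of them. When $i,\dots,i+d\in I_0$, the integer $\sum G_la_{i+l}=-\sum G_lv_{i+l}$ has absolute value less than $1$, so it vanishes. Thus $a$ agrees on $I_0$ with some $a'\in W\cap\Z^n$.

The vector $u=w-a'$ lies in $W$, is congruent to $v$ modulo $1$, and equals $v$ on $I_0$. If $u=v$ on an interval of length at least $T$, then \eqref{growth} gives $|u_i|\le Z^{-5}$ at an adjacent index, and this forces $u_i=v_i$. By induction $u=v$. One more application of \eqref{growth} bounds every entry of $v$.
\end{proof}

\begin{prop}\label{round}
Let $F\in\calO_n$ and $y\in V_n$, with $F\equiv y\pmod G$ and $\|y\|_\infty\le1-1/Z$. Then some LP $f$ of length $n$ satisfies $f\equiv F\pmod G$. If $F$ and $y$ are $s$-symmetric, then $f$ can be taken $s$-symmetric.
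\end{prop}

\begin{proof}
In the general case let $I=[n]$ and $w'=w$. In the symmetric case let $I=[n/2]$ and $w'=w+sw^*$. Choose independent signs $f_i$ with $\E f_i=y_i$ for $i\in I$, and in the symmetric case put $f_{n-1-i}=sf_i$.

Give $W$ the coordinates $w_0,\dots,w_{d-1}$, and integrate over the cube $[-\frac12,\frac12]^d$. If $P\in V_n$ is integral, then $\langle P,w\rangle$ depends only on the remainder of $P$ modulo $G$. So $\int e^{2\pi\Mi\langle P,w\rangle}dw$ is $1$ if $G\mid P$ and $0$ otherwise. Taking $P=(f-F)/2$ gives
\[
\Pr[\,G\mid f-F\,]=\int\Psi(w)\,dw,\qquad\Psi(w)=\prod_{i\in I}\E\,e^{\pi\Mi(f_i-F_i)w'_i}.
\]
Let $v$ be $w'$ minus a nearest integer vector, and let $S=\|v\|_2^2$. Since $f_i-F_i$ is even, we may replace $w'$ by $v$ in $\Psi$.

\smallskip\noindent\emph{Large $S$.}
The squared modulus of the $i$th factor is
\[
1-(1-y_i^2)\sin^2\pi v_i\le1-4v_i^2/Z.
\]
Also $\sum_{i\in I}v_i^2\ge S/2$. So $|\Psi(w)|\le e^{-S/Z}$, which is less than $e^{-Z^3}$ when $S>Z^4$.

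\smallskip\noindent\emph{Small $S$.}
If $S\le Z^4$, then Lemma \ref{rigid}, applied to $w'$, gives $v\in W$ and $\sum|v_i|^3\le1/Z$. Hence $\langle y-F,v\rangle=0$. In the symmetric case $v$ is $s$-symmetric, since the nearest integer vector is unique. So $\sum_{i\in I}(y_i-F_i)v_i=0$ in both cases, and Taylor expansion gives
\[
\Psi(w)=\prod_{i\in I}\E\,e^{\pi\Mi(f_i-y_i)v_i}
=\exp\Bigl(-\frac{\pi^2}2\sum_{i\in I}(1-y_i^2)v_i^2+O(1/Z)\Bigr).
\]
Thus $\re\Psi(w)\ge\frac12e^{-5S}>0$.

\smallskip\noindent\emph{Conclusion.}
Suppose that $|w_i|\le n^{-d-1}$ for all $i<d$. By \eqref{rec}, $w(x)G(x)$ is congruent modulo $x^n$ to a polynomial of degree less than $d$, whose $\ell^1$ norm is at most $Z^2n^{-d-1}$. The first $n$ Taylor coefficients of $1/G$ are dominated by those of $(1-x)^{-d}$, which are at most $n^{d-1}$. So $\|w\|_\infty\le1/n$ and $S\le1$. These $w$ have measure at least $n^{-d(d+1)}$. Therefore
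\[
\Pr[\,G\mid f-F\,]\ge\tfrac12e^{-5}\exp(-2Z^2\log n)-\exp(-Z^3)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Lifting Theorem]
Apply Proposition \ref{approx} to get $(F-y)/2\equiv P+y_1\pmod G$. Then $F'=F-2P$ lies in $\calO_n$, has order $m$, and is congruent to $y'=y+2y_1$ modulo $G$.

If $F$ is $s$-symmetric, first replace $y$ by $(y+sy^*)/2$, which preserves the hypotheses. Then apply Proposition \ref{approx} to get $(F-y)/4\equiv P+y_1\pmod G$, and put
\[
F'=F-2(P+sP^*),\qquad y'=y+2(y_1+sy_1^*).
\]
Again $F'\in\calO_n$ has order $m$ and $F'\equiv y'\pmod G$, and now both are $s$-symmetric.

In either case $\|y'\|_\infty\le1-\lambda^{-K}+4\lambda^{-K-1}\le1-1/Z$. Proposition \ref{round} gives an LP $f\equiv F'\pmod G$ with the required symmetry. Since $(x-1)^m$ divides both $F'$ and $G$, it divides $f$.
\end{proof}

\section{Existence of Equipowerful Bipartitions}

The simplest use of the Lifting Theorem takes $y=0$, so that we need only a multiple of $D$ in $\calO_n$.

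\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Theorem \ref{necessary}(1). For the lower bound, take $K=1$ and $C=C(1)$, and let $m\le(1-\varepsilon)M(n)$. Then $m\le\lambda^2$ by \eqref{Mmax}. We check that $D$ satisfies the hypotheses of Lemma \ref{parity}.

If the odd part of $b$ does not divide $n$, then $b$ is divisible by an odd prime power $q\nmid n$. We have $\phi(b)\ge\phi(q)$, $\Lambda(b)\le\Lambda(q)$, and $\Lambda(q)>1$. Hence
\[
\mu(\Lambda(b)+\varepsilon)\le(1+\varepsilon)\mu\Lambda(q)\le(1-\varepsilon^2)\phi(q)<\phi(b),
\]
and $\delta_b=0$.

Now let $c$ be odd and $2^ic>1$. By \eqref{Lambda},
\[
\phi(2^i)\delta_{2^ic}\le\mu\,\frac{\Lambda(2^ic)+\varepsilon}{\phi(c)}\le\mu(\log2+\varepsilon)\le\mu.
\]
By \eqref{sizeD}, at most $5\log\lambda$ values of $i$ contribute. So the sum in Lemma \ref{parity}, including the term $e_1=m$ when $c=1$, is at most
\[
m+5\mu\log\lambda\le(1+\varepsilon)m\le2^{\nu(n)}-1.
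\]
Thus $D$ divides a $(-1)^m$-symmetric $F\in\calO_n$, and the Lifting Theorem gives a $(-1)^m$-symmetric element of $\calP(n,m)$.

It remains to account for rounding to an integer. If $M(n)>\lambda$, then $\lfloor(1-\varepsilon)M(n)\rfloor\ge(1-\varepsilon-1/\lambda)M(n)$, so $C_0=C+1$ suffices. If $M(n)\le\lambda$, then $M(n)=2^{\nu(n)}-1$ by \eqref{Lambda}. Taking $m=M(n)$, we have $\mu\le1$ and $D=(x-1)^m$. Lemma \ref{parity} and the Lifting Theorem then give $m^*(n)=M(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{byrnes}]
The upper bound on $\max_{n\le N}m^*(n)$ is \eqref{Mmax}. For the lower bound, let $n=t_R^3\lcm(1,\dots,R)$, with $R$ as large as possible subject to $n\le N$. The prime number theorem gives $R\sim\log n\sim\log N$. Every prime power not dividing $n$ exceeds $R$, and $2^{\nu(n)}>R^3$. So \eqref{Lambda} gives $M(n)\ge(1+o(1))R^2/\log R$, and Theorem \ref{main} applies.

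If $n=\min L_m$, then $\max_{n'<n}m^*(n')<m\le m^*(n)$. Hence $m\sim\lambda^2/\log\lambda$. It follows that $\log m\sim2\log\lambda$ and $\lambda^2\sim\frac12m\log m$.
\end{proof}

For the remaining results we take $y\ne0$. When $n$ is at least $p^{m/(p-1)}$, the problem reduces to the discrepancies modulo $p$. For a prime $p$, put
\[
U_p=\prod_{1<b<p}\Phi_b^{u_b},\qquad u_b=\Bigl\lfloor\frac{(p-1)\Lambda(b)}{\phi(b)\log p}\Bigr\rfloor.
\]
For example, $U_2=1$ and $U_3=x+1$.

\begin{prop}\label{oneprime}
Fix a prime $p$ and $K\ge1$. Let $n$ be even and sufficiently large, with $n\ge p^{m/(p-1)}$. Suppose that $F\in\calO_n$ is divisible by $(x-1)^mU_p$ and that
\[
p\max_j|d_{p,j}(F)|\le(1-\lambda^{-K})\,n.
\]
Then $\calP(n,m)$ is nonempty, and it contains an $s$-symmetric LP if $F$ is $s$-symmetric.
\end{prop}

\begin{proof}
Define $D$ using $C(K+1)$. We have $\mu\le(p-1)/\log p$, and $\varepsilon\to0$ as $n\to\infty$. So for large $n$, $\delta_b\le u_b$ for $1<b<p$, and $\delta_p\le1$. For $b>p$, \eqref{Lambda} gives $\Lambda(b)/\phi(b)\le\log(p+1)/p<\log p/(p-1)$, so $\delta_b=0$. Thus $D$ divides $E=(x-1)^mU_p\Phi_p$.

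Let $\Omega$ be the multiset of ratios $\omega/\zeta$, where $\zeta$ is a primitive $p$th root of unity and $\omega\ne\zeta$ is a root of $E$, counted with multiplicity. The sum of their orders is $\sigma=O_p(\lambda)$. Take $B$ from Lemma \ref{bump} with $k=n-\sigma$, and put
\[
y(x)=\sum_\zeta F(\zeta)B(x/\zeta).
\]
Then $y(\zeta)=F(\zeta)$ for each $\zeta$, and both $y$ and $F$ vanish to full multiplicity at the other roots of $E$. So $y\equiv F\pmod E$. By \eqref{disc}, $y_i=p\,d_{p,j}(F)B_i$ when $i\equiv j\pmod p$. Hence $y\in V_n$ and
\[
\|y\|_\infty\le(1-\lambda^{-K})\frac n{n-\sigma}\le1-\lambda^{-K-1}.
\]
The Lifting Theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conductor}]
Theorem \ref{necessary} gives the last assertion. If $m+1=t_m$, it excludes $2^m-t_m$. Otherwise it excludes one of the two largest multiples of $t_m$ below $\theta_m-2$.

Now let $t_m\mid n$ and $n\ge(1+m^{-K})c_m$. Since $m\le2\lambda$, we have $c_m\le(1-\lambda^{-K-1})n$ for large $m$. We apply Proposition \ref{oneprime} with $K+1$ in place of $K$.

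\smallskip\noindent\emph{Case 1: $m+1=t_m$.}
Lemma \ref{parity} gives $F=(x-1)^mh\in\calO_n$, with $h$ palindromic of even degree. By adding an even integer to the middle coefficient of $h$, we arrange that $h(-1)\in\{0,1\}$. Then $F$ is still an antisymmetric element of $\calO_n$, and $2|d_{2,j}(F)|=|F(-1)|\le2^m$. Proposition \ref{oneprime} applies with $p=2$.

\smallskip\noindent\emph{Case 2: $m+1<t_m$.}
Here $c_m=\theta_m$, and of the divisibility hypothesis we use only $m+2\le2^{\nu(n)}$. Lemma \ref{parity} gives $F=(x-1)^m(x+1)h\in\calO_n$, with $h$ palindromic of degree $N=n-m-2$. Let $\omega=e^{2\pi\Mi/3}$. The number $\omega^Nh(\omega)$ is real, hence a rational integer. Choose $i\in\{0,1\}$ with $3\nmid N+i$. Adding $2(x^i+x^{N-i})$ to $h$ lowers this integer by $2$, while $F$ remains a $(-1)^m$-symmetric element of $\calO_n$. So we can arrange that $\omega^Nh(\omega)\in\{0,1\}$. Then $F(\omega)$ is either $0$ or $(\sqrt{-3})^m$ times a sixth root of unity. By \eqref{theta}, $3|d_{3,j}(F)|\le\theta_m$, and Proposition \ref{oneprime} applies with $p=3$.
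\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
Baker's theorem on linear forms in logarithms \cite[Thm.~3.1]{baker} gives a constant $K$ such that $|2^a3^{-b}-1|>b^{-K}$ for all integers $a\ge1$ and $b\ge2$. Let $m$ be the largest integer with $\theta_m<2^k$. For large $k$ it follows that
\[
(1+m^{-K})\theta_m\le2^k<\theta_{m+1}-2.
\]
Since $m+2\le2^k$, the argument of Case 2 gives $2^k\in L_m$. Theorem \ref{necessary}(3) gives $2^k\notin L_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Theorem \ref{nosym}, we need only show that $\calP(n,m)$ is nonempty. Consider the bipartition
\[
[18]=\{0,1,2,3,6,8,13,14,15\}\cup\{4,5,7,9,10,11,12,16,17\}.
\]
The power sums with exponents $0,1,2,3$ are $9,62,704,9080$ for the first set and $9,91,1081,14329$ for the second. They differ by $0$, $29$, $13\cdot29$, and $181\cdot29$. Let $g$ be the corresponding LP, and let $\zeta$ be a primitive $29$th root of unity. By \eqref{moments}, $(1-\zeta)^m$ divides $29^kg(\zeta)$.

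Put $E=(x-1)^mU_{29}$. The roots of $U_{29}$ have orders dividing $28!$, and $2^{\nu(n)}>2m>m+\deg U_{29}$ for large $k$. So Lemma \ref{parity} gives a multiple $F_1\in\calO_n$ of $E$.

For $1<b<29$, the number $\Phi_b(\zeta)$ divides the unit $(\zeta^b-1)/(\zeta-1)$. Thus $E(\zeta)$ generates the ideal $(1-\zeta)^m$, and it divides $F_1(\zeta)-29^kg(\zeta)$. This difference is also divisible by $2$, because
\[
F_1(\zeta)\equiv J_n(\zeta)=J_{18}(\zeta)\equiv g(\zeta)\pmod2.
\]
Since $2$ and $1-\zeta$ are coprime, the difference is $2E(\zeta)h(\zeta)$ for some $h\in\Z[x]$ of degree less than $28$.

The polynomial $F=F_1-2Eh$ lies in $\calO_n$, is divisible by $E$, and agrees with $29^kg$ at all the $29$th roots of unity. So
\[
29\max_j|d_{29,j}(F)|=29^{k+1}\le n/1.1.
\]
Also $n\ge29^{m/28}$. Proposition \ref{oneprime}, with $p=29$ and $K=1$, shows that $\calP(n,m)$ is nonempty.
\end{proof}

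\section{Conclusion and Questions}

The large-scale structure of $L_m$ is governed by roots of unity. Its least element must be divisible by all the small primes, and its last gap is caused by $2$ or $3$. In between, $n$ can come within a constant factor of the bound imposed by one prime, and membership can then depend on a short vector of discrepancies. The Symmetry Conjecture fails because that vector need not be symmetric. It follows that the regenerative pairs of \cite{BGPW}, which produce only symmetric and antisymmetric LPs, cannot supply witnesses for all of $L_m$ for every $m$. This answers the second question in \cite[\S7]{BGPW} in the negative.

Our results are asymptotic, and we have not tried to make the constants small. They do not determine $L_9$, or any other single $L_m$, exactly. Here are some questions that they leave open.
\begin{itemize}
\item What is the least $m$ for which the Symmetry Conjecture fails? By \cite{BGPW}, it is at least $9$.
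\item Can the error term in Theorem \ref{conductor} be reduced to a polynomial in $m$?
\item For which $k$ does the formula of Corollary \ref{powers} fail? It fails for $k=8$, since $\theta_9=243$ but $m^*(256)=8$ \cite{BG}.
\item Proposition \ref{round} is an existence proof. Is there an efficient encoder for spectral-null codes whose order is close to $M(n)$?
\end{itemize}

\end{document}
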